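\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{{\rm e}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ad}{{\rm ad}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Measure-Contraction property and isoperimetry\\ in Carnot groups of higher step}
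\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algebraic criterion, involving only brackets of length three, for a Carnot group to satisfy the Measure-Contraction property. The criterion is necessary in every Carnot group. Its uniform version, a condition of Yang--Mills type, is sufficient in every metabelian Carnot group, of any step. For metabelian groups of rank three this yields a complete classification. An isoperimetric inequality \`a la L\'evy-Gromov follows on compact quotients, with examples in every step.
\end{abstract}

\section{Introduction}

How small can the boundary of a set of given volume be? Outside a few very symmetric spaces the optimal sets are unknown, and one looks instead for lower bounds in terms of curvature. The model result is the L\'evy-Gromov inequality \cite{Gro}. It was extended to weighted manifolds by E.~Milman \cite{Mil} and, through the localization technique of Klartag \cite{Kla}, to essentially non-branching $\CD(K,N)$ spaces by Cavalletti and Mondino \cite{CM1}.

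Sub-Riemannian manifolds do not satisfy the $\CD$ condition \cite{Jui,RS}, but some of them satisfy the weaker Measure-Contraction property $\MCP(K,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm}. With these examples in mind, Cavalletti and Santarcangelo \cite{CS} proved that an essentially non-branching $\MCP(K,N)$ space of mass one and diameter at most $D$ satisfies
\begin{equation}\label{E:CS}
\mm^{+}(A)\geq \I_{K,N,D}(\mm(A))
\end{equation}
for every Borel set $A$. Here $\mm^{+}$ is the Minkowski content and $\I_{K,N,D}$ is an explicit profile, sharp in this class. The same hypotheses give sharp Poincar\'e inequalities \cite{HM} and existence and uniqueness of optimal maps \cite{CM16}. For recent work on the structure of $\MCP$ spaces see \cite{MMR,Li}, and for the exact isoperimetric problem in the Heisenberg groups see the preprints \cite{CKL1,CKL2}.

The reach of this theory depends on a basic question: \emph{which sub-Riemannian spaces satisfy $\MCP$?} The first case to understand is that of Carnot groups, which are the infinitesimal models.

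\subsection{Measure-Contraction property in Carnot groups}

The property was established for the Heisenberg groups by Juillet \cite{Jui}, for ideal Carnot groups by Rifford \cite{Rif}, and for corank one and generalized $H$-type groups in \cite{Riz,BR}. Badreddine and Rifford \cite{BaR} proved it whenever the distance is locally Lipschitz in charts outside the diagonal, which covers all groups of step two. In the opposite direction, Borza and Rizzi \cite{BoR} showed that it fails for groups having the Martinet structure as a quotient, such as the Engel group and the free groups of step at least three.

In this paper we identify the algebraic mechanism behind these results. Let $G$ be a Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$, and write $V=V_1$. For $X\in V$ and $\lambda\in V_3^*$ consider the bilinear form on $V$
$$
T_{X,\lambda}(v,w):=\lambda\big([v,[w,X]]\big).
$$
Let $\T$ be the cone of all these forms, and let $\cP$ be the set of non-zero, symmetric, positive semidefinite forms on $V$. Recall that $G$ is \emph{metabelian} if $[\g,\g]$ is abelian. All groups of step at most three are metabelian.

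\begin{theorem}\label{T:main}
Let $G$ be a Carnot group, with a left-invariant sub-Riemannian distance and a Haar measure.
\begin{itemize}
\item[i)] If $\T\cap\cP\neq\emptyset$, then $\MCP(K,N)$ fails for all $K\in\R$ and $N\in(1,\infty)$.
\item[ii)] If $G$ is metabelian and $\overline{\T}\cap\cP=\emptyset$, then $G$ satisfies $\MCP(0,N)$ for some $N\in(1,\infty)$. Moreover every geodesic is normal, hence analytic, and the endpoints of the singular geodesics issuing from a point form a negligible set.
\end{itemize}
In particular, a metabelian group for which $\T$ is closed satisfies $\MCP$ if and only if $\T\cap\cP=\emptyset$.
\end{theorem}

The cone $\T$ is closed, for instance, if $\dim[V,[V,X]]$ is the same for all $X\neq0$, or if $\dim V_3\leq1$. The conditions involve neither the scalar product nor the layers beyond the third. By duality (Lemma \ref{L:dual}), the condition in ii) is a variable coefficient version of the Yang--Mills equations
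\begin{equation}\label{E:YM}
\sum_a[e_a,[e_a,X]]=0\qquad\text{for all }X\in V,
\end{equation}
where $(e_a)$ is a basis of $V$. A Yang--Mills condition also appears in the approach of Baudoin and Garofalo \cite{BG} to sub-Riemannian curvature.

When $V=\R^3$, each $\lambda\in V_3^*$ defines a traceless matrix $J_\lambda$ by $\lambda([u,[v,w]])=\det(J_\lambda u,v,w)$, and the criterion is complete.

\begin{corollary}\label{C:main}
\begin{itemize}
\item[i)] Every metabelian Carnot group obeying \eqref{E:YM} satisfies $\MCP(0,N)$ for some $N$.
\item[ii)] A metabelian Carnot group of rank three satisfies $\MCP(K,N)$ for some $K,N$ if and only if no $J_\lambda$ with $\lambda\neq0$ has its spectrum contained in $i\R$.
\item[iii)] For every $s\geq2$ there is a Carnot group of rank three and step $s$ which satisfies $\MCP(0,N)$ for some $N$ and admits a lattice. For $s\geq4$ its distance is not locally Lipschitz in charts outside the diagonal.
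\end{itemize}
\end{corollary}

As a consequence \eqref{E:CS} holds on every compact quotient of a group as in Theorem \ref{T:main} ii), with $K=0$ and $N$ independent of the lattice (Theorem \ref{T:iso}). We do not decide the case in which only $\overline\T\setminus\T$ meets $\cP$, nor sufficiency for non-metabelian groups. Our proof gives no explicit value of $N$.

The condition $T_{X,\lambda}\in\cP$ combines the Goh and the generalized Legendre conditions \cite{AS} along a horizontal line, and part i) extends the obstruction of \cite{BoR}. The main work is part ii). As in \cite{BaR}, we obtain $\MCP$ from a second order upper bound on the squared distance in horizontal directions, and analyticity plays an essential role. In \cite{BaR} the Lipschitz assumption confines the geodesics to a compact analytic family. No such bound is available here. We blow up a sequence of geodesics transversally around an approximating analytic family, and show that the limit is again analytic, because the algebraic condition makes every blow-up controllable. This produces a better approximating family. Each repetition either reaches the required scale or increases an integer bounded by $\dim G$, so the process ends.

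Section \ref{S:back} recalls the definitions and describes metabelian groups in terms of magnetic fields. Section \ref{S:geo} contains the blow-up analysis. The main results and the isoperimetric inequality are proved in Section \ref{S:final}.

\section{Backgrounds}\label{S:back}

A Carnot group of step $s$ is a connected, simply connected Lie group $G$ whose Lie algebra splits as $\g=V_1\oplus\dots\oplus V_s$, with $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=0\neq V_s$. Its rank is $k=\dim V_1$. We fix a scalar product on $V=V_1$, identify $V$ with $V^*$, and choose an orthonormal basis $e_1,\dots,e_k$. The corresponding left-invariant fields $X_a$ define the horizontal gradient $\nabla$ and the operator $\Delta=\sum_aX_a^2$. We denote by $o$ the identity, by $\pi:G\to V$ the projection, by $\sfd$ the sub-Riemannian distance and by $\mm$ a Haar measure.

Set
$$
H:=\{x\in H^1([0,1];V):x(0)=0\},\qquad H_0:=\{x\in H:x(1)=0\},\qquad \|x\|_H:=\|x'\|_{L^2}.
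$$
Every $x\in H$ has a unique horizontal lift starting at $o$, and
$$
c(g):=\tfrac12\sfd(o,g)^2=\min\big\{\tfrac12\|x\|_H^2:\text{ the lift of $x$ ends at }g\big\}.
$$
Curves attaining this minimum are called \emph{minimizers}; their lifts are the geodesics from $o$. At $\mm$-a.e.\ $g$ we have $c(gh)=c(g)+\nabla c(g)\cdot\pi(h)+{\rm o}(\sfd(o,h))$ and $|\nabla c|^2=2c$, see \cite{Pan,MSC}. The mollification $f_\ve(g)=\int f(h^{-1}g)\varrho_\ve(h)\,\mm(dh)$ commutes with each $X_a$.

\subsection{Measure-Contraction Property}

\begin{definition}
A metric measure space of full support satisfies $\MCP(0,N)$ if the following holds for every point $p$ and every Borel set $A$ with $0<\mm(A)<\infty$. There is a probability measure $\nu$ on geodesics $\gamma:[0,1]\to X$ ending at $p$ such that, with $\ee_t(\gamma)=\gamma_t$,
$$
(\ee_0)_\sharp\nu=\frac{\mm|_A}{\mm(A)},\qquad (1-t)^N(\ee_t)_\sharp\nu\leq\frac{\mm}{\mm(A)}\quad\text{for all }t\in[0,1).
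$$
\end{definition}

For $K\neq0$ the factor $(1-t)^N$ is replaced by a weight depending on the length of $\gamma$, see \cite{Ohta}. We only need two facts: for $K<0$ and bounded $A$ the weight is at least $1-Ct$, and $K>0$ forces the space to be bounded. The link with Laplacian comparison is standard; we include the form we use.

\begin{lemma}\label{L:lap}
\begin{itemize}
\item[i)] If $G$ satisfies $\MCP(K,N)$, there is $C$ such that $\Delta c\leq C$ on $B(o,2)$ in the sense of distributions.
\item[ii)] If $\Delta c\leq N$ on $G$ in the sense of distributions, with $N>1$, then $G$ satisfies $\MCP(0,N)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Take $A=B(o,2)$, $p=o$ and $0\leq\chi\in C_c^\infty(A)$. Then
$$
\int\chi\,d\mm\geq(1-Ct)\,\mm(A)\int\chi(\gamma_t)\,\nu(d\gamma).
$$
Suppose $c$ is differentiable at $\gamma_0$. We have $c(\gamma_t)=(1-t)^2c(\gamma_0)$ and $|\pi(\gamma_t)-\pi(\gamma_0)|\leq t|\nabla c(\gamma_0)|$, which force $\pi(\gamma_t)=\pi(\gamma_0)-t\nabla c(\gamma_0)+{\rm o}(t)$. Differentiating the inequality at $t=0$ gives $-\int\nabla\chi\cdot\nabla c\,d\mm\leq C\int\chi\,d\mm$.

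ii) By left invariance we take $p=o$. We may assume $A$ bounded, since different annuli centred at $o$ stay disjoint under contraction. Let $\nu_\ve$ be the law of the integral curves $(\gamma_r)_{r\geq0}$ of $-\nabla c_\ve$, with $\gamma_0$ uniformly distributed in $A$. These curves are equi-Lipschitz and stay in a fixed compact set. Since $\Delta c_\ve\leq N$, we have $(\ee_r)_\sharp\nu_\ve\leq e^{Nr}\mm/\mm(A)$.

Let $\nu$ be a weak limit point as $\ve\to0$; it obeys the same bound. This bound and the convergence $|\nabla c_\ve|\to\sqrt{2c}$ in $L^2_{loc}$ give, for $\nu$-a.e.\ $\gamma$ and all $r_1<r_2$,
$$
c(\gamma_{r_2})-c(\gamma_{r_1})=-2\int_{r_1}^{r_2}c(\gamma_r)\,dr,\qquad
\sfd(\gamma_{r_1},\gamma_{r_2})\leq\int_{r_1}^{r_2}\sfd(o,\gamma_r)\,dr .
$$
So $\sfd(o,\gamma_r)=e^{-r}\sfd(o,\gamma_0)$, and in the parameter $t=1-e^{-r}$ the curve is a geodesic ending at $o$. The density bound is then the required one.
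\end{proof}

We next give the dual form of the condition in Theorem \ref{T:main} ii).

\begin{lemma}\label{L:dual}
We have $\overline\T\cap\cP=\emptyset$ if and only if there is $C$ with the following property: for every $X\in V$ there is a $k\times k$ matrix $M$, not necessarily symmetric, such that
\begin{equation}\label{E:M}
|M|\leq C,\qquad M\xi\cdot\xi\geq|\xi|^2\ \text{ for all }\xi,\qquad \sum_{a,b}M_{ab}[e_a,[e_b,X]]=0 .
\end{equation}
The cone $\T$ is closed if $\dim[V,[V,X]]$ is constant for $X\neq0$, or if $\dim V_3\leq1$.
\end{lemma}

\begin{proof}
The last condition in \eqref{E:M} says that $M$ is orthogonal to the subspace $L_X:=\{T_{X,\lambda}:\lambda\in V_3^*\}$. Suppose such matrices exist and $T_j\in L_{X_j}$ converge to $T\in\cP$. A limit point $M$ of the corresponding matrices satisfies $0=\langle M,T\rangle\geq{\rm tr}\,T>0$, which is absurd.

Conversely, assume $\overline\T\cap\cP=\emptyset$ and that \eqref{E:M} has no solution for $X=X_j$ and $C=j$. Along a subsequence $L_{X_j}$ converges, in a Grassmannian, to a subspace $L\subset\overline\T$. If $L^\perp$ missed the open cone of matrices with positive definite symmetric part, the Hahn--Banach theorem would give an element of $L\cap\cP$. So some $M\in L^\perp$ has $M\xi\cdot\xi\geq2|\xi|^2$. Its projections onto $L_{X_j}^\perp$ converge to $M$, a contradiction.

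Finally $\dim L_X=\dim[V,[V,X]]$. If this is constant, $L_X$ depends continuously on the unit vector $X$, so $\T$ is closed. If $\dim V_3\leq1$, then $\T$ is a linear space.
\end{proof}

\subsection{Metabelian groups and magnetic fields}

The following description is well known, see \cite{Mon,BLP}. Let $\fa=[\g,\g]$ be abelian, and write the points of $G$ as $\exp(z)\exp(x)$ with $z\in\fa$ and $x\in V$. A curve is horizontal if and only if $z'=\alpha_x(x')$, where
$$
\alpha_x(v)=\sum_{i\geq1}\frac{i}{(i+1)!}\,\ad_x^{\,i}v,\qquad\text{and one computes}\qquad (d\alpha)_x(v,w)=e^{\ad_x}[v,w].
$$
For $\lambda\in\fa^*$ the closed polynomial two-form $B=\lambda\circ d\alpha$ on $V$ determines $\lambda$, and we write $\alpha_B=\lambda\circ\alpha$. Let $\B$ be the space of these forms and $n=\dim\B=\dim\fa$. The lifts of two curves of $H$ have the same endpoint exactly when the curves have the same endpoint and the same integrals $\int\alpha_B$ for all $B\in\B$. Multiplying the endpoint on the right by $\exp(Y)$, with $Y\in V$, amounts to appending a straight segment.

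We call $x$ a \emph{$B$-extremal} if
$$
x''+B_x(\,\cdot\,,x')=0 .
$$
This is the Euler--Lagrange equation of $\frac12\|x\|_H^2-\int_x\alpha_B$, so these curves are the projections of the normal geodesics.

The operators $\ad_v$, $v\in V$, commute on $\fa$. Hence $\partial_a(d\alpha)_x(v,w)=e^{\ad_x}[e_a,[v,w]]$, and a matrix $M$ as in \eqref{E:M} satisfies
\begin{equation}\label{E:MB}
\sum_{a,b}M_{ab}\,\partial_aB_x(e_b,X)=0\qquad\text{for all }B\in\B,\ x\in V.
\end{equation}

\section{Analysis along a geodesic}\label{S:geo}

In this section $G$ is metabelian and $\overline\T\cap\cP=\emptyset$. The goal is the semiconcavity estimate of Theorem \ref{T:semi}.

A \emph{field} is a smooth closed two-form $\Omega$ on $[0,1]\times V$ whose coefficients are polynomials of degree at most $s$ in the variable $v\in V$. Its norm $\|\Omega\|$ is the maximum of its coefficients on $[0,1]\times\{|v|\leq1\}$. The \emph{force} of $\Omega$ along $y\in H$ is the $V$-valued function
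$$
f^y_\Omega(t):=\Omega_{(t,y(t))}(\,\cdot\,,\partial_t+y'(t)),
$$
and $y$ is an \emph{$\Omega$-extremal} if $y''+f^y_\Omega=0$. A field is \emph{linear} if it has the form $\sum_af_a(t)\,dv_a\wedge dt$; its force along any curve is $f$. We write $\Omega^\circ$ for $\Omega$ minus the linear field with force $f^0_\Omega$.

The \emph{flux} through the ruled strip between $y$ and $y+\eta$ is
$$
\Phi_\Omega(y;\eta):=\int_0^1\!\!\int_0^1\Omega_{(t,y+\sigma\eta)}(\eta,\partial_t+y'+\sigma\eta')\,d\sigma\,dt,\qquad \Phi_\Omega(y):=\Phi_\Omega(0;y).
$$
By Stokes' theorem,
\begin{equation}\label{E:stokes}
\Phi_\Omega(y+\eta)-\Phi_\Omega(y)=\Phi_\Omega(y;\eta)\qquad\text{for }\eta\in H_0 .
\end{equation}
The integrand is affine in the derivatives. Therefore $\Phi_{\Omega_j}(y_j)\to\Phi_\Omega(y)$ whenever $\|\Omega_j-\Omega\|\to0$ and $y_j\rightharpoonup y$ in $H$.

\subsection{Controllability}

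We call a field \emph{elliptic} if for every $t\in[0,1]$ and $w\in V$ there is a matrix $M$, with positive definite symmetric part, such that
\begin{equation}\label{E:ell}
\sum_{a,b}M_{ab}\,\frac{\partial}{\partial v_a}\,\Omega_{(t,v)}(e_b,\partial_t+w)=0\qquad\text{for all }v\in V.
\end{equation}
Expand $\Phi_\Omega(y;\cdot)=\sum_{d\geq1}\Phi^{(d)}_\Omega(y;\cdot)$ into finitely many homogeneous parts. The first is $\Phi^{(1)}_\Omega(y;\eta)=\int f^y_\Omega\cdot\eta\,dt$.

\begin{lemma}\label{L:sign}
Let $\Omega$ be elliptic and $y\in H$. Each $\Phi_\Omega^{(d)}(y;\cdot)$ either vanishes on $H_0$ or takes both signs there. If all of them vanish, then $\Omega=0$.
\end{lemma}

\begin{proof}
Consider the following forms on $V$, of degree one and two, depending on $t$:
$$
E(t,v)=\Omega_{(t,y(t)+v)}(\,\cdot\,,\partial_t+y'(t)),\qquad F(t,v)=\Omega_{(t,y(t)+v)}|_{V\times V}.
$$
Let $E_i,F_i$ be their parts homogeneous of degree $i$ in $v$, with $F_{-1}=0$. Since $\Omega$ is closed, $d_vF_i=0$ and $d_vE_{i+1}=-\partial_tF_i$ for a.e.\ $t$. Moreover $\Phi^{(d)}_\Omega(y;\eta)=\int\varphi(t,\eta,\eta')\,dt$, where
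$$
\varphi(t,v,w)=\tfrac1d\big[E_{d-1}(t,v)(v)+F_{d-2}(t,v)(v,w)\big].
$$
Assume that $\Phi_\Omega^{(d)}(y;\cdot)\geq0$ on $H_0$; the opposite sign is symmetric. For a scalar function $\chi$ we have $\varphi(t,\chi\eta,(\chi\eta)')=\chi^d\varphi(t,\eta,\eta')$. Taking cut-off functions $\chi\geq0$ and countably many affine $\eta$, we find that $\varphi(t,\cdot,\cdot)\geq0$ for a.e.\ $t$.

Since $\varphi$ is affine in $w$, it follows that $F_{d-2}(t,v)(v,\cdot)=0$. A closed form with homogeneous polynomial coefficients and this property is zero, by Cartan's formula for the radial vector field. So $F_{d-2}=0$, for all $t$ by continuity. Then, for a.e.\ $t$, the form $E_{d-1}$ is closed, and $E_{d-1}=d_vP$ with $P(v)=\varphi(t,v,0)\geq0$.

Now \eqref{E:ell} with $w=y'(t)$ gives $\sum M_{ab}\partial_a\partial_bP=0$. As $P\geq0=P(0)$, the maximum principle gives $P=0$. We have shown that $E_{d-1}=0$ and $F_{d-2}=0$, which proves both claims.
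\end{proof}

A map $\Psi:H_0\to\R^p$ is \emph{local} if $\Psi(\eta)=\int[P(t,\eta)+Q(t,\eta)\eta']\,dt$, where:
\begin{itemize}
\item[-] $P(t,v)$ is polynomial in $v$, with integrable coefficients, and $P(t,0)=0$;
\item[-] $Q(t,v):V\to\R^p$ is polynomial in $v$, with bounded coefficients, and $Q(t,v)v=0$.
\end{itemize}
The fluxes $\Phi_\Omega(y;\cdot)$ and their homogeneous parts are local. The next lemma is a version of the classical relaxation of controls by fast switching. We write $D(\xi,r)$ for closed Euclidean balls.

\begin{lemma}\label{L:convex}
Let $\Psi$ be local and let $\xi_0$ be interior to the convex hull of $\Psi(H_0)$. There are $r>0$ and a continuous map $D(\xi_0,r)\ni\xi\mapsto\eta^\xi\in H_0$ with $|\Psi(\eta^\xi)-\xi|\leq r/2$.
\end{lemma}

\begin{proof}
Choose $\eta_1,\dots,\eta_m\in H_0$, a radius $r$, and positive affine functions $a_i$ on $D(\xi_0,r)$, such that $\sum a_i(\xi)=1$ and $\sum a_i(\xi)\Psi(\eta_i)=\xi$. Let $\psi_i\in L^1$ be the integrand of $\Psi(\eta_i)$.

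Split $[0,1]$ into $L$ equal intervals, and each of them into $m$ consecutive pieces of relative lengths $a_1(\xi),\dots,a_m(\xi)$. On a piece $I$ of index $i$ put $\eta^\xi=\chi\eta_i$, where $\chi(t)=\min\{1,{\rm dist}(t,\partial I)/\kappa\}$. For fixed $L$ and $\kappa>0$, the map $\xi\mapsto\eta^\xi$ is continuous.

Because $Q(t,v)v=0$, the integrand of $\Psi(\eta^\xi)$ on $I$ equals $P(t,\chi\eta_i)+\chi Q(t,\chi\eta_i)\eta_i'$, and $\chi'$ does not appear. So as $\kappa\to0$ the value $\Psi(\eta^\xi)$ tends, uniformly in $\xi$, to $\sum_i\int_{A_i}\psi_i$, where $A_i$ is the union of the pieces of index $i$. As $L\to\infty$ this sum tends uniformly to $\sum a_i(\xi)\int\psi_i=\xi$.
\end{proof}

We shall combine the lemma with the following consequence of Brouwer's theorem:
\begin{equation}\label{E:brouwer}
\text{if $f$ is continuous and }|f(\xi)-\xi|\leq\tfrac34r\text{ on }D(\xi_0,r),\text{ its image contains }D(\xi_0,\tfrac r4).
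\end{equation}

\subsection{Transversal blow-ups}

Let $\bar x\in H$ be a $\bar B$-extremal and let $\rho>0$. Put $\Xi(t,v)=\bar x(t)+\rho v$ and define
$$
\Omega^B:=\rho^{-2}\,\Xi^*B\quad\text{for }B\in\B,\qquad \bar\Omega:=(\Omega^{\bar B})^\circ,\qquad J(y):=\tfrac12\|y\|_H^2-\Phi_{\bar\Omega}(y).
$$
Let $x=\bar x+\rho y$ with $y\in H$. Stokes' theorem gives
\begin{equation}\label{E:flux}
\int_x\alpha_B=\int_{\bar x}\alpha_B+\int_{[\bar x(1),x(1)]}\alpha_B+\rho^2\,\Phi_{\Omega^B}(y).
\end{equation}
The extremal equation for $\bar x$ reads $\bar x''=-\rho f^0_{\Omega^{\bar B}}$. Integrating by parts, we get
\begin{equation}\label{E:energy}
\tfrac12\|x\|_H^2=\tfrac12\|\bar x\|_H^2+\rho\,\bar x'(1)\cdot y(1)+\rho^2\,\Phi_{\Omega^{\bar B}}(y)+\rho^2J(y).
\end{equation}
Hence, if $x$ is a minimizer, $y$ minimizes $J$ among the curves of $H$ with the same endpoint and the same fluxes $\Phi_{\Omega^B}$, $B\in\B$. Direct substitution also shows that
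\begin{equation}\label{E:extr}
x\text{ is a $(\bar B+B)$-extremal}\iff y\text{ is an $(\bar\Omega+\Omega^B)$-extremal}.
\end{equation}

For smooth $y\in H$ and $\ve\in(0,1]$, let $\Omega^{[y,\ve]}$ be $\ve^{-2}$ times the pull-back of $\Omega$ by the map $(t,v)\mapsto(t,y(t)+\ve v)$. Replacing $(\bar x,\rho)$ by $(\bar x+\rho y,\ve\rho)$ replaces $\Omega^B$ by $(\Omega^B)^{[y,\ve]}$. This operation sends linear fields to linear fields, and
\begin{equation}\label{E:rescale}
\big\|(\Omega^{[y,\ve]})^\circ\big\|\leq C\|\Omega^\circ\|,\qquad
\Big\|\ve\,\Omega^{[y,\ve]}-\sum_a(f^y_\Omega)_a\,dv_a\wedge dt\Big\|\leq C\ve\|\Omega\|,
\end{equation}
where $C$ depends only on $G$ and on a bound for $\|y\|_{C^1}$.

To avoid extracting subsequences we fix a non-principal ultrafilter on $\mathbb N$. From now on limits in $j$ are taken along it, and statements about $j$, including $O(\cdot)$ bounds, are meant to hold on a set of the ultrafilter.

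\begin{definition}
A sequence of maps $f_j:[0,1]\to\R^p$ is \emph{tame} if $f_j=F(\cdot,\theta_j)$, where $\theta_j\to\theta$ in some $\R^q$ and $F$ is real analytic near $[0,1]\times\{\theta\}$. A sequence of fields is tame if its coefficients, as polynomials in $v$, form a tame sequence.
\end{definition}

Bounded sequences of constants are tame. Sums, products and derivatives of tame sequences are tame, and tame sequences converge with all their derivatives. The essential point is that they can also be renormalized. The argument is the one used for Bautin ideals in \cite{FY}.

\begin{lemma}\label{L:tame}
If $(f_j)$ is tame, $r_j>0$ and $\sup|f_j|=O(r_j)$, then $(f_j/r_j)$ is tame.
\end{lemma}

\begin{proof}
We may take $p=1$. Extend $F$ to a bounded holomorphic function on the product of a thin ellipse with foci $0,1$ and a polydisc $U$ centred at $\theta$. Expand it as $F(t,\vartheta)=\sum_{m\geq0}c_m(\vartheta)T_m(t)$ in the Chebyshev polynomials of $[0,1]$. Then $\sup_U|c_m|\leq CR^{-m}$ for some $R>1$, and $|c_m(\theta_j)|\leq2\sup|f_j|$.

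The ring of holomorphic germs at $\theta$ is Noetherian, so all the $c_m$ lie in the ideal generated by some $c_0,\dots,c_L$. We use Cartan's theorem \cite[Theorem 6.3.5]{Hor}. It provides a neighbourhood $U'\subset U$ of $\theta$ and a constant $C'$ such that every bounded holomorphic $h$ on $U$ with germ in this ideal equals $\sum_{i\leq L}c_ih_i$ on $U'$, with $h_i$ holomorphic and $\sup_{U'}|h_i|\leq C'\sup_U|h|$.

Write $c_m=\sum_{i\leq L}c_ih_{mi}$ in this way. The series $F_i=\sum_mh_{mi}T_m$ converge on a complex neighbourhood of $[0,1]\times\{\theta\}$, and
$$
\frac{f_j}{r_j}=\sum_{i\leq L}\frac{c_i(\theta_j)}{r_j}\,{\rm Re}\,F_i(\cdot,\theta_j).
$$
The numbers $c_i(\theta_j)/r_j$ are bounded, and we add them to the parameters.
\end{proof}

\begin{definition}
A \emph{frame} is a sequence $(\bar x_j,\bar B_j,\rho_j)$ such that $\bar x_j\in H$ is a $\bar B_j$-extremal, $(\bar x_j)$ is tame, $0<\rho_j\leq1$, and $\|\bar\Omega_j\|=O(1)$. Here $\Omega_j^B$, $\bar\Omega_j$ and $J_j$ are the objects attached above to $(\bar x_j,\bar B_j,\rho_j)$.
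\end{definition}

The constant sequence $(0,0,1)$ is a frame. By \eqref{E:rescale} with $y=0$, a frame remains a frame when the $\rho_j$ are decreased.

\begin{lemma}\label{L:limit}
In a frame, $(\bar\Omega_j)$ is tame, and so is every bounded sequence $(\Omega_j^{B_j})$ with $B_j\in\B$. The limits of the latter sequences form an $n$-dimensional space $\C$ of elliptic fields.
\end{lemma}

\begin{proof}
Fix a norm $|\cdot|$ on $\B$; the case $B_j=0$ is trivial. The sequence $\rho_j^2\Omega_j^{B_j}/|B_j|$ is tame, since its coefficients are polynomials in $\bar x_j$, $\bar x_j'$, $\rho_j$ and $B_j/|B_j|$. Lemma \ref{L:tame} with $r_j=\rho_j^2/|B_j|$ gives the claim, and the same argument applies to $\bar\Omega_j$.

For each $j$, the map $B\mapsto\|\Omega_j^B\|$ is a norm on $\B$. So there is a basis $(B_j^i)$ in which it is equivalent to the Euclidean norm, with constants depending only on $n$. The limits of the fields $\Omega_j^{B^i_j}$ are then a basis of $\C$.

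Given $t$ and $w$, let $M_j$ be as in \eqref{E:M} for $X=\bar x_j'(t)+\rho_jw$. We have
$$
(\Omega_j^B)_{(t,v)}(e_b,\partial_t+w)=\rho_j^{-1}B_{\bar x_j(t)+\rho_jv}(e_b,X).
$$
By \eqref{E:MB}, every $\Omega_j^B$ satisfies \eqref{E:ell} with the matrix $M_j$. The $M_j$ are bounded and uniformly positive, so we can pass to the limit.
\end{proof}

We write $\bar\Omega=\lim\bar\Omega_j$ and $J(y)=\frac12\|y\|_H^2-\Phi_{\bar\Omega}(y)$. Given $\Omega^i\in\C$, we choose $B^i_j\in\B$ such that $\Omega_j^i:=\Omega_j^{B^i_j}\to\Omega^i$. If $(\Omega^i)$ is a basis of $\C$, then $(B^i_j)$ is a basis of $\B$.

\begin{proposition}\label{P:normal}
Consider a frame and minimizers $x_j$ such that $y_j=(x_j-\bar x_j)/\rho_j$ is bounded in $H$. Then $y_j$ converges strongly in $H$, and its limit is an $(\bar\Omega+\Omega)$-extremal for some $\Omega\in\C$.
\end{proposition}

\begin{proof}
Let $y$ be the weak limit. Then $\lim J_j(y_j)\geq J(y)$, and equality implies strong convergence.

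\smallskip\noindent
{\bf Step 1.} \emph{Leading terms.}
Let $\C_d$ be the space of $\Omega\in\C$ such that $\Phi_\Omega^{(i)}(y;\cdot)$ vanishes on $H_0$ for all $i<d$. By Lemma \ref{L:sign}, $\C_d=0$ for large $d$. Choose a basis $\Omega^1,\dots,\Omega^n$ of $\C$ and integers $d_i$ such that the $\Omega^i$ with $d_i=d$ span a complement of $\C_{d+1}$ in $\C_d$. Put
$$
\Psi:=\big(\Phi^{(d_i)}_{\Omega^i}(y;\cdot)\big)_{i\leq n}:H_0\to\R^n .
$$
In a non-trivial linear combination of the components of $\Psi$, the part of lowest degree is non-zero. It takes both signs by Lemma \ref{L:sign}, and so does the combination, as we see by scaling $\eta$ down. Hence $0$ is interior to the convex hull of $\Psi(H_0)$. Lemma \ref{L:convex} gives a family $\eta^\xi$, $\xi\in D(0,r)$.

\smallskip\noindent
{\bf Step 2.} \emph{Strong convergence.}
Let $\hat y_j(t)=y(t)+t\,(y_j(1)-y(1))$, which tends strongly to $y$. For $\sigma>0$ set
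$$
f_j(\xi):=\Big(\sigma^{-d_i}\big[\Phi_{\Omega_j^i}(\hat y_j+\sigma\eta^\xi)-\Phi_{\Omega^i_j}(y_j)\big]\Big)_{i\leq n}.
$$
By \eqref{E:stokes}, $\lim_jf_j(\xi)=\Psi(\eta^\xi)+O(\sigma)$, uniformly in $\xi$. For small $\sigma$, \eqref{E:brouwer} gives $\xi_j$ with $f_j(\xi_j)=0$. The curve $\hat y_j+\sigma\eta^{\xi_j}$ has the same endpoint and the same fluxes as $y_j$. Therefore
\begin{equation}\label{E:comp}
J(y)\leq\lim_jJ_j(y_j)\leq\lim_jJ(y+\sigma\eta^{\xi_j})\leq J(y)+\sigma\lim_j\ell(\eta^{\xi_j})+O(\sigma^2),
\end{equation}
where $\ell(\eta):=\int(y'\cdot\eta'-f^y_{\bar\Omega}\cdot\eta)\,dt$ is the differential of $J$ at $y$. Letting $\sigma\to0$ proves strong convergence.

\smallskip\noindent
{\bf Step 3.} \emph{The extremal equation.}
If $\ell=\Phi^{(1)}_\Omega(y;\cdot)$ on $H_0$ for some $\Omega\in\C$, then $y$ is a weak, hence smooth, $(\bar\Omega+\Omega)$-extremal. Suppose that this is not the case. We claim that there is a continuous family $\eta^\xi\in H_0$, indexed by a ball $D(0,r)\subset\R^{n+1}$, such that
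\begin{equation}\label{E:ext}
|(\Psi,\ell)(\eta^\xi)-\xi|\leq\tfrac23r .
\end{equation}

If $y'$ is absolutely continuous, then $\ell$ is local. It is independent of the linear components of $\Psi$, so the argument of Step 1 applies to $(\Psi,\ell)$.

Otherwise, for some unit vector $e$ the distribution $y''\cdot e$ is not an integrable function: either it is not a finite measure, or it has a singular part. In both cases there are uniformly bounded functions $u_m\in C_c^\infty(0,1)$ with $u_m\to0$ in $L^2$ and $\ell(u_me)=1$. Take the family of Step 1 and put, for $(\xi,\tau)\in D(0,r)\subset\R^{n}\times\R$,
$$
\eta^{(\xi,\tau)}:=\eta^\xi+(\tau-\ell(\eta^\xi))\,u_me,\qquad\text{so that}\qquad \ell(\eta^{(\xi,\tau)})=\tau .
$$
For $\eta$ in a compact subset of $H_0$ and bounded real $b$, \eqref{E:stokes} gives
$$
|\Phi_\Omega(y;\eta+bu_me)-\Phi_\Omega(y;\eta)|=|\Phi_\Omega(y+\eta;bu_me)|\leq C\int|u_m|(1+|y'|+|\eta'|)\,dt\longrightarrow0 .
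$$
Here $u_m'$ does not appear because $\Omega(e,e)=0$. Each homogeneous part is a fixed linear combination of finitely many maps $\eta\mapsto\Phi_\Omega(y;\kappa\eta)$ with $\kappa\in\R$. So $\Psi(\eta^{(\xi,\tau)})-\Psi(\eta^\xi)\to0$ uniformly, and \eqref{E:ext} holds for large $m$.

Now repeat Step 2 with this family, adding $\ell(\eta^\xi)$ as last component of $f_j$. By \eqref{E:brouwer} we can solve $f_j(\xi_j)=(0,-r/4)$. Then \eqref{E:comp} gives $0\leq-\sigma r/4+O(\sigma^2)$, which is false for small $\sigma$.
\end{proof}

\subsection{Horizontal semiconcavity}

We now show that any sequence of minimizers is approximated by a frame at any prescribed scale.

\begin{proposition}\label{P:descent}
Let $x_j$ be minimizers with $\|x_j\|_H\leq1$, and let $\delta_j\in(0,1]$. There is a frame $(\bar x_j,\bar B_j,\delta_j)$ with $\|x_j-\bar x_j\|_H=O(\delta_j)$.
\end{proposition}

\begin{proof}
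Call a frame \emph{adapted} if $\rho_j\geq\delta_j$ and $\|x_j-\bar x_j\|_H=O(\rho_j)$. The frame $(0,0,1)$ is adapted. Since scales can be decreased, it suffices to find an adapted frame with $\rho_j=O(\delta_j)$. Suppose there is none.

For an adapted frame let $y=\lim y_j$ be given by Proposition \ref{P:normal}. Define the \emph{rank} of the frame as the rank of the linear map $\C\ni\Omega\mapsto f^y_\Omega$. It is at most $n$. Fix an adapted frame of maximal rank $m$.

\smallskip\noindent
{\bf Step 1.} \emph{Best approximation.}
Choose $\Omega^1,\dots,\Omega^m\in\C$ with linearly independent forces along $y$. By Proposition \ref{P:normal}, $y$ is an extremal of $\bar\Omega+\sum\xi_i^*\Omega^i$ for a unique $\xi^*\in\R^m$. Put $p^*=y'(0)$.

Let $y_j^{p,\xi}\in H$ be the extremal of $\bar\Omega_j+\sum\xi_i\Omega^i_j$ with initial velocity $p$. The fields involved are tame, and solutions of analytic differential equations depend analytically on parameters and initial data. So there is a closed ball $\mathcal K$, centred at $(p^*,\xi^*)$, on which these curves are defined on all of $[0,1]$ and converge in $C^1$, uniformly in $(p,\xi)$.

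Let $(p_j,\xi_j)$ minimize $\|y_j-y_j^{p,\xi}\|_H$ over $\mathcal K$. The minimum tends to zero, because $y_j\to y$ strongly. Hence the extremal corresponding to $\lim(p_j,\xi_j)$ is $y$, and by uniqueness of $\xi^*$ we get $(p_j,\xi_j)\to(p^*,\xi^*)$. In particular the sequence $\tilde y_j:=y_j^{p_j,\xi_j}$ is tame. Put
$$
\tilde x_j:=\bar x_j+\rho_j\tilde y_j,\qquad \tilde B_j:=\bar B_j+\sum_i\xi_{j,i}B_j^i,\qquad \tilde\rho_j:=\max\{\delta_j,\|x_j-\tilde x_j\|_H\}.
$$
Since $\delta_j/\rho_j\to0$, we have $\ve_j:=\tilde\rho_j/\rho_j\to0$. By \eqref{E:extr} and the first estimate in \eqref{E:rescale}, $(\tilde x_j,\tilde B_j,\tilde\rho_j)$ is an adapted frame. By our assumption $\delta_j/\tilde\rho_j\to0$, so
\begin{equation}\label{E:dist}
\tilde\rho_j=\|x_j-\tilde x_j\|_H>0 .
\end{equation}

\smallskip\noindent
{\bf Step 2.} \emph{Improvement.}
In the new frame, the field attached to $\ve_jB^i_j$ is $\ve_j(\Omega^i_j)^{[\tilde y_j,\ve_j]}$. By the second estimate in \eqref{E:rescale}, it converges to the linear field $L^i$ with force $f^y_{\Omega^i}$. Thus the new limit space contains $L^1,\dots,L^m$, and their forces along any curve are linearly independent.

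Let $w$ be the strong limit of $(x_j-\tilde x_j)/\tilde\rho_j$. By maximality of $m$, the forces of the $L^i$ span the forces along $w$ of all fields in the new limit space. So Proposition \ref{P:normal} shows that $w$ is an extremal of $\tilde\Omega+\sum\zeta_iL^i$ for some $\zeta\in\R^m$, where $\tilde\Omega$ is the field $\bar\Omega$ of the new frame.

Let $x_j^\sharp\in H$ be the $(\tilde B_j+\ve_j\sum\zeta_iB_j^i)$-extremal with initial velocity $\tilde x_j'(0)+\tilde\rho_jw'(0)$. By \eqref{E:extr} in the new frame and continuous dependence, $(x_j^\sharp-\tilde x_j)/\tilde\rho_j\to w$ in $C^1$. Hence $\|x_j-x_j^\sharp\|_H/\tilde\rho_j\to0$. On the other hand, \eqref{E:extr} in the old frame gives
$$
x_j^\sharp=\bar x_j+\rho_j\,y_j^{\,p_j+\ve_jw'(0),\ \xi_j+\ve_j\zeta}.
$$
These parameters tend to the centre of $\mathcal K$, so they belong to $\mathcal K$. In view of \eqref{E:dist}, this contradicts the minimality of $(p_j,\xi_j)$.
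\end{proof}

\begin{theorem}\label{T:semi}
There is $C$ such that, for all $g\in G$, all unit vectors $Y\in V$ and all $\delta>0$,
$$
c(g\exp(\delta Y))+c(g\exp(-\delta Y))-2c(g)\leq C\delta^2 .
$$
\end{theorem}

\begin{proof}
Suppose not, and take $g_j,Y_j,\delta_j$ for which the left-hand side divided by $\delta_j^2$ tends to $+\infty$. The ratio is invariant under the dilations of $G$, so we may assume $\sfd(o,g_j)\leq1$ and $\delta_j\leq1$. Let $x_j$ be a minimizer for $g_j$. Take the frame of Proposition \ref{P:descent}, and write $x_j=\bar x_j+\delta_jy_j$, with $y_j$ bounded in $H$.

By \eqref{E:flux}, the lift of $x_j^\pm=\bar x_j+\delta_jy_j^\pm$ ends at $g_j\exp(\pm\delta_jY_j)$ exactly when
\begin{equation}\label{E:target}
y_j^\pm(1)=y_j(1)\pm Y_j,\qquad \Phi_{\Omega_j^B}(y_j^\pm)=\Phi_{\Omega_j^B}(y_j)+\tau_j^\pm(B)\quad\text{for all }B\in\B .
\end{equation}
Here $\tau_j^\pm(B)$ is the integral of $\Omega_j^B$ over the triangle in $\{1\}\times V$ with vertices $0$, $y_j(1)$ and $y_j(1)\pm Y_j$. Linear fields vanish on this triangle, so $|\tau_j^\pm(B)|\leq C\|(\Omega_j^B)^\circ\|$. In particular $\tau^\pm_j(\bar B_j)=O(1)$.

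We claim that \eqref{E:target} has solutions bounded in $H$. Fix the sign and a basis $(\Omega^i)$ of $\C$. It is enough to impose \eqref{E:target} for $B=B^i_j$, and for these the right-hand sides converge. Let $l_j(t)=t\,(y_j(1)\pm Y_j)$ and $l=\lim l_j$. For every non-zero $\Omega\in\C$, the part of highest degree of $\Phi_\Omega(l;\cdot)$ takes both signs on $H_0$, by Lemma \ref{L:sign}. So $\Phi_\Omega(l;\cdot)$ is unbounded above and below. Hence the convex hull of the image of $(\Phi_{\Omega^i}(l;\cdot))_{i\leq n}$ is all of $\R^n$. Apply Lemma \ref{L:convex} at the point
$$
\xi_0=\Big(\lim_j\big[\Phi_{\Omega^i_j}(y_j)+\tau_j^\pm(B^i_j)\big]-\Phi_{\Omega^i}(l)\Big)_{i\leq n}.
$$
Then \eqref{E:stokes} and \eqref{E:brouwer} give solutions $y_j^\pm=l_j+\eta^{\xi_j}$, and the claim follows.

Finally, by \eqref{E:energy} and \eqref{E:target},
$$
\tfrac12\|x_j^\pm\|_H^2-\tfrac12\|x_j\|_H^2=\pm\delta_j\,\bar x_j'(1)\cdot Y_j+\delta_j^2\big[\tau_j^\pm(\bar B_j)+J_j(y_j^\pm)-J_j(y_j)\big].
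$$
The bracket is bounded, and the first terms cancel when we add the two signs. So the second difference of $c$ is at most $O(\delta_j^2)$, a contradiction.
\end{proof}

\section{Measure contraction and isoperimetric inequality}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:main}]
ii) Theorem \ref{T:semi} gives $X_a^2c\leq C$ in the sense of distributions for each $a$. So $\Delta c\leq kC$, and Lemma \ref{L:lap} yields $\MCP(0,N)$ for any $N>1$ with $N\geq kC$.

Apply Proposition \ref{P:normal} to the frame $(0,0,1)$ and to a constant sequence of minimizers. It shows that every minimizer is a $B$-extremal for some $B\in\B$. Thus geodesics are normal and analytic.

Consider the smooth map $V\times\B\to G$ sending $(p,B)$ to the endpoint of the lift of the $B$-extremal with initial velocity $p$. It factors through the endpoint map $H\to G$, whose critical points are by definition the singular curves. So the endpoints of singular minimizers are critical values of the first map, and they form a negligible set by Sard's theorem.

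\smallskip
i) Let $T=T_{X,\lambda}\in\cP$ with $|X|=1$. After multiplying $\lambda$ by a constant, there is a unit vector $e$ with $T(v,v)\geq(e\cdot v)^2$ for all $v$. The step three quotient of $G$ is metabelian. In it, $\lambda$ defines the form $B_x(v,w)=\lambda([x,[v,w]])$, which is linear in $x$. By the Jacobi identity $B_X(v,w)=T(w,v)-T(v,w)=0$.

There is a smooth function $z$ on $G$ whose value at the endpoint of the lift of any $x\in H$ is $\int_x\alpha_B$. Put
$$
\zeta(g):=z(g)-\int_{[X,\pi(g)]}\alpha_B,\qquad g_0:=\exp(X).
$$
Then $\zeta(g_0\exp(Y))=0$ for all $Y\in V$, so $\Delta\zeta(g_0)=0$.

Let $x(t)=tX+\eta(t)$ be a minimizer for $g$. Then $c(g)-X\cdot\pi(g)+\frac12=\frac12\|\eta\|_H^2$, which is small for $g$ near $g_0$. Stokes' theorem and $B_X=0$ give
$$
\zeta(g)=\int_0^1\!\!\int_0^1B_{\sigma\eta}(\eta,X+\sigma\eta')\,d\sigma\,dt=\frac12\int_0^1T(\eta,\eta)\,dt+O(\|\eta\|_H^3).
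$$
For $\omega>0$ consider the smooth function
$$
\varphi(g):=X\cdot\pi(g)-\tfrac12-2\omega^2\zeta(g)+\tfrac\omega2\big(e\cdot(\pi(g)-X)\big)^2 .
$$
We have
$$
\tfrac\omega2(e\cdot\eta(1))^2=\omega\int_0^1(e\cdot\eta)(e\cdot\eta')\,dt\leq\omega^2\int_0^1T(\eta,\eta)\,dt+\tfrac14\|\eta\|_H^2 .
$$
Hence $c(g)-\varphi(g)\geq\frac14\|\eta\|_H^2-C\omega^2\|\eta\|_H^3\geq0$ near $g_0$, with equality at $g_0$. Moreover $\Delta\varphi(g_0)=\omega$.

Suppose that $G$ satisfies $\MCP(K,N)$, and take $\omega$ larger than the constant of Lemma \ref{L:lap} i). Let $\psi$ be the fourth power of the Euclidean distance from $g_0$ in a chart. The continuous function $u=c-\varphi+\psi$ has a strict local minimum at $g_0$, and $\Delta u$ is bounded above by a negative constant near $g_0$. For small $\ve$ the mollification $u_\ve$ has a local minimum near $g_0$, at which $\Delta u_\ve<0$. This is impossible.
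\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
i) Equation \eqref{E:YM} gives \eqref{E:M} with a constant matrix $M$. Apply Lemma \ref{L:dual} and Theorem \ref{T:main}.

\smallskip
ii) Let $X\neq0$ and $J=J_\lambda$. The form $T_{X,\lambda}(v,w)=\det(Jv,w,X)$ is symmetric exactly when $JX=0$. In that case $J$ induces a traceless map $\bar J$ of the plane $V/\R X$. The form is then non-zero and semidefinite exactly when $\bar J\neq0$ and $\det\bar J\geq0$. So if $\T$ meets $\cP$, some $J\neq0$ has its spectrum in $i\R$.

Conversely, let $J\neq0$ have its spectrum in $i\R$. Then $\ker J\neq0$. Choose a non-zero $X\in\ker J$, outside the image of $J$ if $J$ has rank one. Then $\bar J\neq0$ and $\det\bar J\geq0$, so $T_{X,\lambda}$ or $T_{X,-\lambda}$ lies in $\cP$.

Finally, suppose there is no such $J$. If $T_{X,\lambda}=0$ with $X\neq0$, then $JX=0$ and $\bar J=0$. So $J$ is nilpotent, and hence $\lambda=0$. Thus $[V,[V,X]]=V_3$ for all $X\neq0$. The cone $\T$ is therefore closed, and Theorem \ref{T:main} applies.

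\smallskip
iii) Let $\B$ be the space of the forms $*dh$ on $V=\R^3$, where $h$ is a harmonic polynomial of degree at most $s-1$. These forms are closed and co-closed. On $\g=V\oplus\B^*$ define, for $v,w\in V$, $Z,Z'\in\B^*$ and $B\in\B$,
$$
[v,w](B)=B_0(v,w),\qquad [v,Z](B)=Z(\partial_vB),\qquad [Z,Z']=0 .
$$
The Jacobi identity holds because the forms are closed. Iterated brackets of elements of $V$ evaluate the Taylor coefficients of $B$ at $0$. So $\g$ is a metabelian Carnot algebra of step $s$, and its space of magnetic fields is $\B$. Equation \eqref{E:YM} holds because the forms are co-closed, and i) gives $\MCP$. The structure constants are rational in a suitable basis, so the group has a lattice by Malcev's criterion.

For $s\geq4$ take $h={\rm Re}(x_1+ix_2)^3$, $B=*dh$ and $Z\in\B^*$ with $Z(B)=1$. Let $te_3+\eta(t)$ be a minimizer for $g_\ve=\exp(\ve Z)\exp(e_3)$, so that $\eta\in H_0$. The form $B$ is quadratic and invariant under translations along $e_3$. Hence, for small $\ve$, \eqref{E:flux} gives $|\ve|\leq C\|\eta\|_H^3$. Therefore
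$$
c(g_\ve)-c(g_0)=\tfrac12\|\eta\|_H^2\geq C^{-1}|\ve|^{2/3},
$$
and $c$ is not Lipschitz near $g_0\neq o$.
\end{proof}

We conclude with the isoperimetric inequality. For $K=0$ the profile of \cite{CS} is given, as $a$ ranges in $(0,1)$, by
$$
\I_{0,N,D}\left(\frac{(1-a)^{1-N}-(1-a)}{a^{1-N}+(1-a)^{1-N}-1}\right)=\frac{N}{D\,\big(a^{1-N}+(1-a)^{1-N}-1\big)} .
$$

\begin{theorem}\label{T:iso}
Let $G$ and $N$ be as in Theorem \ref{T:main} ii), and let $\Gamma\subset G$ be a lattice. Endow $\Gamma\backslash G$ with the quotient distance and the invariant probability measure $\mm$, and let $D$ be its diameter. Then $\Gamma\backslash G$ is non-branching and satisfies $\MCP(0,N)$, and for every Borel set $A\subset\Gamma\backslash G$
$$
\mm^+(A)\geq\I_{0,N,D}(\mm(A)).
$$
\end{theorem}

\begin{proof}
Geodesics of the quotient lift to geodesics of $G$. They are therefore analytic and do not branch.

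Fix a point $p$ with a lift $\tilde p$, and a Borel set $A$ of positive measure. Choose, in a Borel way, a lift nearest to $\tilde p$ of each point of $A$. Contract the lifted set towards $\tilde p$ using $\MCP(0,N)$ in $G$. The resulting geodesics project to geodesics ending at $p$.

By non-branching, an interior point of such a geodesic is joined to $p$ by only one geodesic. So it has only one lift nearest to $\tilde p$. Hence for $t\in(0,1)$ the projection is injective on the set of $t$-intermediate points, and the density bound passes to the quotient. This proves $\MCP(0,N)$, and the inequality is \eqref{E:CS}.
\end{proof}

\end{document}
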